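\documentclass[12pt]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the operator solution\\ of the Calogero-Sutherland model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lapointe and Vinet showed that the Jack polynomials, and with them the excited
states of the Calogero-Sutherland model, are generated by creation operators
built from Dunkl operators. We prove their formula, including its normalization,
from the definition of the Jack polynomials. On the Cauchy kernel, the $k$-th
creation operator agrees with a product of $k$ Dunkl operators in the dual
variables, because both give the same sum over matchings. Triangularity does the
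rest.
\end{abstract}

\section{Introduction}

The excited states of the Calogero-Sutherland (CS) model \cite{Su} are products
of the ground state with Jack polynomials \cite{St,Ma}. Lapointe and Vinet
\cite{LV1} found operators $B_k^+$ that build these polynomials from the
constant $1$, one column of the Young diagram at a time. Their proof computes
the commutator of $B_k^+$ with the Hamiltonian through several nested inductions.

Shorter routes were found in the more general setting of Macdonald polynomials.
Kirillov and Noumi reduced the raising property to an identity for the Cauchy
kernel, using the eigenvalues of the Macdonald operators and the explicit norms
of the polynomials. They proved this identity first with a representation of the
Hecke algebra \cite{KN1}, and then with determinantal formulas and a reduction
to Schur functions \cite{KN2}. Lapointe and Vinet gave two derivations from the
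Pieri formula. One uses the affine Hecke algebra \cite{LV3}; the other uses the
Macdonald operators, a branching property and two summation formulas \cite{LV4}.
To recover the theorem of \cite{LV1} from these results, one must still take a
limit and identify the limiting operators with the $B_k^+$ on symmetric
polynomials.

We treat the operators of \cite{LV1} directly, and use only the two conditions
that define the Jack polynomials. No eigenvalue equation, norm formula or Pieri
rule is needed, nor even the commutativity of the Dunkl operators. The idea of
acting on a Cauchy kernel with $k$ auxiliary variables is due to Kirillov and
Noumi. The simplification is that both sides of the kernel identity can be
evaluated one factor at a time by the same elementary rule, and that the
identity then yields the theorem by triangularity alone.

Section~2 recalls the wave functions and the Jack polynomials. The theorem is
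stated in section~3 and proved in section~4. Section~5 concludes.

\section{Eigenstates of the Hamiltonian}

\subsection{Wave functions}
For $N$ particles at positions $x_j$ on a circle of length $L$, the Hamiltonian is
\begin{equation}
H_{CS}=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+\sum_{i<j}\frac{2\beta(\beta-1)(\pi/L)^2}{\sin^2\bigl(\pi(x_i-x_j)/L\bigr)} .
\end{equation}
Put $z_j=e^{2\pi i x_j/L}$ and $G=z_1\cdots z_N$. The ground state is
$\psi_0=G^{-(N-1)\beta/2}\prod_{i<j}(z_i-z_j)^\beta$, and the eigenfunctions are
\cite{Su,St}
\begin{equation}\label{psi}
\psi_{\lambda,q}=G^q\,\psi_0\,J_\lambda(z;1/\beta),
\end{equation}
where $q$ is real and $\lambda$ is a partition with at most $N-1$ parts. This
fact is used only to translate the theorem into Corollary~\ref{cor}.

\subsection{Jack polynomials}
We work over $\mathbb Q(\beta)$. Let $\ell(\lambda)$ be the number of nonzero
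parts of $\lambda$. The dominance order $\mu\le\lambda$ means that
$|\mu|=|\lambda|$ and $\mu_1+\dots+\mu_s\le\lambda_1+\dots+\lambda_s$ for all $s$.
Write $m_\lambda$ and $p_\lambda$ for the monomial and power sum symmetric
functions, and set
\begin{equation}
\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}\,\zeta_\lambda\,\beta^{-\ell(\lambda)},
\qquad \zeta_\lambda=\prod_i i^{n_i}\,n_i!\,,
\end{equation}
where $n_i$ is the multiplicity of $i$ in $\lambda$. The monic Jack polynomials
$J_\lambda=J_\lambda(\,\cdot\,;1/\beta)$ are defined by \cite{St,Ma}
\begin{equation}\label{def}
J_\lambda=m_\lambda+\sum_{\mu<\lambda}v_{\lambda\mu}m_\mu,
\qquad
\langle J_\lambda,J_\mu\rangle=0\quad(\lambda\ne\mu).
\end{equation}
By the first condition, in $n$ variables the $J_\lambda$ with $\ell(\lambda)>n$
vanish and the others form a basis of the symmetric polynomials. Moreover,
$m_\lambda$ is a combination of the $J_\mu$ with $\mu\le\lambda$.

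The second condition gives the Cauchy formula. For $z=(z_1,\dots,z_N)$ and
$y=(y_1,\dots,y_k)$ with $k\le N$, we have, as formal power series,
\begin{equation}\label{cauchy}
\Pi:=\prod_{i=1}^N\prod_{a=1}^k(1-z_iy_a)^{-\beta}
=\sum_{\ell(\lambda)\le k}b_\lambda J_\lambda(z)J_\lambda(y),
\qquad b_\lambda=\frac1{\langle J_\lambda,J_\lambda\rangle}\ne0 .
\end{equation}
Indeed, $\Pi=\exp\bigl(\beta\sum_{r\ge1}p_r(z)p_r(y)/r\bigr)
=\sum_\lambda\beta^{\ell(\lambda)}\zeta_\lambda^{-1}p_\lambda(z)p_\lambda(y)$
is a sum over a pair of dual bases, and such a sum does not depend on the pair
chosen. The values of the $b_\lambda$ will play no role.

\section{Operator solution}

\subsection{Dunkl operators}
Let $K_{ij}$ exchange $z_i$ and $z_j$. The Dunkl operators \cite{Du1} are
\begin{equation}
\nabla_i=\frac{\partial}{\partial z_i}+\beta\sum_{j\ne i}\frac1{z_i-z_j}(1-K_{ij}).
\end{equation}
They act on polynomials and, degree by degree, on power series. We put
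\begin{equation}
D_i=z_i\nabla_i=z_i\frac{\partial}{\partial z_i}+\beta\sum_{j\ne i}T_{ij},
\qquad T_{ij}=\frac{z_i}{z_i-z_j}(1-K_{ij}).
\end{equation}
Clearly $K_{ij}$ commutes with $D_l$ when $l\ne i,j$.

\subsection{Main result}
Let $[n]=\{1,\dots,n\}$. For $I=\{i_1<\dots<i_k\}\subset[N]$, set
$z_I=z_{i_1}\cdots z_{i_k}$ and
\begin{equation}
D_I=(D_{i_1}+\beta)(D_{i_2}+2\beta)\cdots(D_{i_k}+k\beta).
\end{equation}
The creation operators are
\begin{equation}\label{B}
B_k^+=\sum_{|I|=k}z_ID_I,\qquad 1\le k\le N .
\end{equation}

\begin{theorem}[Lapointe and Vinet]\label{main}
For every partition $\lambda$ with at most $N$ parts,
\begin{equation}\label{rod}
J_\lambda(z;1/\beta)=c_\lambda^{-1}\,(B_N^+)^{\lambda_N}
(B_{N-1}^+)^{\lambda_{N-1}-\lambda_N}\cdots(B_1^+)^{\lambda_1-\lambda_2}\cdot1 ,
\end{equation}
where, with $\lambda_{N+1}=0$ and $(x)_n=x(x+1)\cdots(x+n-1)$,
\begin{equation}\label{c}
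c_\lambda=\prod_{k=1}^N\prod_{i=1}^k
\bigl((k+1-i)\beta+\lambda_i-\lambda_k\bigr)_{\lambda_k-\lambda_{k+1}} .
\end{equation}
\end{theorem}

For $\lambda_N=0$ this is Theorem~3.1 of \cite{LV1}; the version with $N$ parts
is stated in \cite{LV2}. (In \cite{LV1} the symbol $B_N^+$ denotes our $G$, which
does not enter that theorem.) Setting $\widetilde B_k^+=\psi_0B_k^+\psi_0^{-1}$
and using \eqref{psi}, we obtain the wave functions.

\begin{corollary}\label{cor}
If $\ell(\lambda)\le N-1$, then
\begin{equation}
\psi_{\lambda,q}=c_\lambda^{-1}\,G^q\,(\widetilde B_{N-1}^+)^{\lambda_{N-1}}\cdots
(\widetilde B_1^+)^{\lambda_1-\lambda_2}\,\psi_0 .
\end{equation}
\end{corollary}

\subsection{Remarks}
\paragraph{3.3.1.} The operators $B_k^+$ depend polynomially on $\beta$. Hence
\eqref{rod} holds at every numerical value of $\beta$ for which $c_\lambda\ne0$,
and in particular for all $\beta>0$.

\paragraph{3.3.2.} As an example, $B_1^+\cdot1=\beta m_{(1)}$ and
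$D_{\{i,j\}}m_{(1)}=\beta(z_i+z_j)+2\beta^2m_{(1)}$. Therefore
\[
B_2^+B_1^+\cdot1=\beta^2(1+2\beta)\Bigl(m_{(2,1)}+\frac{6\beta}{1+2\beta}\,m_{(1,1,1)}\Bigr)
=c_{(2,1)}J_{(2,1)} .
\]

\section{Proofs}

\subsection{Outline}
Write $\lambda+1^k=(\lambda_1+1,\dots,\lambda_k+1)$ when $\ell(\lambda)\le k$.
We shall prove the following.

\begin{proposition}\label{raise}
If $\ell(\lambda)\le k\le N$, then
\begin{equation}\label{step}
B_k^+J_\lambda=\prod_{i=1}^k\bigl(\lambda_i+(k+1-i)\beta\bigr)\;J_{\lambda+1^k}.
\end{equation}
\end{proposition}

Theorem~\ref{main} follows by iteration. The block
$(B_k^+)^{\lambda_k-\lambda_{k+1}}$ in \eqref{rod} takes the Jack polynomial with
parts $(\lambda_i-\lambda_k)_{i\le k}$ to a multiple of the one with parts
$(\lambda_i-\lambda_{k+1})_{i\le k}$. By \eqref{step}, the multiplier is the
$k$-th factor of \eqref{c}.

Fix $k\le N$. A superscript $y$ will mark operators in the $k$ variables
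$y_1,\dots,y_k$, and we put
\[
Q=\nabla_1^y\nabla_2^y\cdots\nabla_k^y .
\]
The \emph{shape} of a monomial is the partition obtained by sorting its
exponents. Let $W_\lambda(z)$ be the span of the monomials in $z$ of shape
$\le\lambda$, and define $W_\lambda(y)$ likewise. Thus
$J_\lambda(z)\in W_\lambda(z)$. Proposition~\ref{raise} rests on two statements.

\begin{proposition}\label{kernel}
$B_k^+\Pi=Q\,\Pi$.
\end{proposition}

\begin{proposition}\label{tri}
If $\ell(\lambda)\le k$, then
\[
\mathrm{(i)}\ \ B_k^+W_\lambda(z)\subset W_{\lambda+1^k}(z),\qquad\quad
\mathrm{(ii)}\ \ y_1\cdots y_k\,Q\,W_\lambda(y)\subset W_\lambda(y).
\]
\end{proposition}

Assume these for the moment. By \eqref{cauchy} and Proposition~\ref{kernel},
\begin{equation}\label{two}
\sum_{\ell(\lambda)\le k}b_\lambda\,(B_k^+J_\lambda)(z)\,J_\lambda(y)
=\sum_{\ell(\mu)\le k}b_\mu\,J_\mu(z)\,(QJ_\mu)(y).
\end{equation}
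The left side is symmetric in $y$ and the right side is symmetric in $z$. So
both can be written as $\sum r_{\mu\lambda}J_\mu(z)J_\lambda(y)$, where
$\ell(\mu)\le N$ and $\ell(\lambda)\le k$. Comparing coefficients gives
\[
b_\lambda B_k^+J_\lambda(z)=\sum_\mu r_{\mu\lambda}J_\mu(z),
\qquad
b_\mu QJ_\mu(y)=\sum_\lambda r_{\mu\lambda}J_\lambda(y),
\]
and $r_{\mu\lambda}=0$ if $\ell(\mu)>k$. In particular $B_k^+J_\lambda$ and
$QJ_\mu$ are symmetric.

Suppose $r_{\mu\lambda}\ne0$. By (i), $B_k^+J_\lambda$ is a combination of the
$m_\nu$ with $\nu\le\lambda+1^k$, so $\mu\le\lambda+1^k$. By (ii), $QJ_\mu$ is a
combination of the $m_\nu$ with $\nu+1^k\le\mu$. Since $\lambda\le\nu$ for one of
these $\nu$, we also have $\lambda+1^k\le\mu$. Hence $\mu=\lambda+1^k$, that is,
\begin{equation}\label{prop}
B_k^+J_\lambda=a_\lambda J_{\lambda+1^k}
\end{equation}
for some scalar $a_\lambda$. This adapts Macdonald's argument that a triangular
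self-adjoint operator is diagonal \cite[Ch.~VI]{Ma}.

It remains to prove Propositions~\ref{kernel} and~\ref{tri}, and to compute
$a_\lambda$.

\subsection{Proof of Proposition~\ref{kernel}}
A \emph{matching} is a set $M$ of pairs $(i,a)\in[N]\times[k]$ in which no $i$
and no $a$ is repeated. An index of either kind is \emph{free} if it is not used
by $M$. Let $I(M)\subset[N]$ be the set of those $i$ that are used, and put
\[
u_{ia}=\frac1{1-z_iy_a},\qquad \Pi_M=\Pi\prod_{(i,a)\in M}u_{ia}.
\]
Products of this kind occur in Sahi's nonsymmetric Cauchy formula \cite{Sa} and
in Dunkl's generating functions \cite{Du2}. The next lemma is a computation of
the type made in those papers.

\begin{lemma}\label{rule}
If $j\in[N]$ is free, then
\begin{equation}\label{zrule}
\nabla_j\Pi_M=\beta\sum_{b\ \mathrm{free}}y_b\,\Pi_{M\cup\{(j,b)\}}.
\end{equation}
If $b\in[k]$ is free, then
\begin{equation}\label{yrule}
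\nabla^y_b\Pi_M=\beta\sum_{j\ \mathrm{free}}z_j\,\Pi_{M\cup\{(j,b)\}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $j$ is free, $\partial\Pi_M/\partial z_j=\beta\sum_{b=1}^ky_bu_{jb}\Pi_M$.
If $i\ne j$ is also free, then $K_{ij}$ fixes $\Pi_M$. If $(i,a)\in M$, then
$K_{ij}$ replaces the factor $u_{ia}$ by $u_{ja}$, so that
\[
\frac1{z_j-z_i}(1-K_{ij})\Pi_M
=\frac1{z_j-z_i}\Bigl(1-\frac{1-z_iy_a}{1-z_jy_a}\Bigr)\Pi_M=-y_au_{ja}\Pi_M .
\]
The exchange terms of $\nabla_j$ thus cancel exactly those terms of the
derivative in which $b$ is not free. This proves \eqref{zrule}. The computation
does not use $k\le N$, so interchanging $z$ and $y$ gives \eqref{yrule}.
\end{proof}

Multiply \eqref{zrule} by $z_j$. Since $z_jy_bu_{jb}=u_{jb}-1$ and there are
$k-|M|$ free indices $b$, we get
\begin{equation}\label{drule}
\bigl(D_j+(k-|M|)\beta\bigr)\Pi_M=\beta\sum_{b\ \mathrm{free}}\Pi_{M\cup\{(j,b)\}} .
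\end{equation}
Read from right to left, the factors of $D_I$ carry the shifts
$k\beta,(k-1)\beta,\dots,\beta$. These are the shifts required by \eqref{drule}
for $|M|=0,1,\dots,k-1$. Starting from $\Pi=\Pi_\varnothing$, the factors
therefore match $i_k,\dots,i_1$ in turn, in all possible ways, and
$D_I\Pi=\beta^k\sum_{I(M)=I}\Pi_M$. Hence
\begin{equation}\label{sum}
B_k^+\Pi=\beta^k\sum_{|M|=k}z_{I(M)}\,\Pi_M .
\end{equation}
By \eqref{yrule}, the factors of $Q$ match $b=k,\dots,1$ in turn, in all
possible ways, each new pair $(j,b)$ having weight $\beta z_j$. So $Q\,\Pi$ also
equals the right side of \eqref{sum}. \qed

\subsection{Proof of Proposition~\ref{tri}}
The following lemma holds in any number of variables.

\begin{lemma}\label{mono}
The operators $K_{ij}$, $T_{ij}$ and $D_i$ preserve $W_\lambda$. If
$f\in W_\lambda$ and a monomial $z^\eta$ of shape $\lambda$ occurs in $T_{ij}f$,
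then $\eta_i>\eta_j$.
\end{lemma}

\begin{proof}
The operator $T_{ij}$ commutes with multiplication by the other variables and
kills $z_i^rz_j^r$. For $r>s$,
\[
T_{ij}\,z_i^rz_j^s=-T_{ij}\,z_i^sz_j^r=z_i^rz_j^s+\sum_{s<t<r}z_i^tz_j^{r+s-t}.
\]
The first term on the right keeps the shape, and has the larger exponent on
$z_i$. In the other terms the two exponents have moved closer together, which
strictly lowers the shape. This proves both claims about $T_{ij}$. Finally,
$K_{ij}$ and $z_i\,\partial/\partial z_i$ preserve shapes.
\end{proof}

(i) By the lemma, $D_I$ preserves $W_\lambda(z)$. In a monomial of shape
$\le\lambda$, any $s$ exponents sum to at most $\lambda_1+\dots+\lambda_s$.
Multiplication by $z_I$ increases such a sum by at most $\min(s,k)$, so the
product has shape $\le\lambda+1^k$.

(ii) All operators here act on $y$, and we drop the superscript. Let
$Y_a=y_{a+1}\cdots y_k$, with $Y_k=1$. If $b<a$, then $T_{ab}$ commutes with
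$Y_a$. If $b>a$, then $Y_aK_{ab}=(y_b/y_a)K_{ab}Y_a$, and so
\[
Y_aT_{ab}-T_{ab}Y_a=\frac{y_a}{y_a-y_b}\,(K_{ab}Y_a-Y_aK_{ab})=K_{ab}Y_a .
\]
Therefore
\[
Y_{a-1}\nabla_a=Y_aD_a=C_aY_a,\qquad\text{where}\quad C_a=D_a+\beta\sum_{b>a}K_{ab}.
\]
Applying this for $a=1,\dots,k$ gives the known factorization
$y_1\cdots y_k\,Q=C_1\cdots C_k$ into Cherednik operators \cite{Ch}. Each $C_a$
preserves $W_\lambda(y)$ by the lemma. \qed

\subsection{The coefficient $a_\lambda$}
As in \cite[\S4.4]{LV1}, we follow the monomial with increasing exponents. Let
$\eta=(\lambda_k,\dots,\lambda_1,0,\dots,0)$. The monomial $z_{[k]}z^\eta$ has
coefficient $1$ in $J_{\lambda+1^k}$. It contains no $z_j$ with $j>k$, so in
$B_k^+J_\lambda$ it can come only from the term $I=[k]$. By \eqref{prop},
$a_\lambda$ is thus the coefficient of $z^\eta$ in $D_{[k]}J_\lambda$.

Put $f_k=J_\lambda$ and $f_{i-1}=(D_i+i\beta)f_i$, so that
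$f_0=D_{[k]}J_\lambda$. Every $f_i$ lies in $W_\lambda(z)$. We claim that
$z^\eta$ does not occur in $T_{ij}f_i$ for any $j\ne i$.
\begin{itemize}
\item If $i<j\le k$, this follows from Lemma~\ref{mono}, since $\eta_i\le\eta_j$.
\item Otherwise $K_{ij}$ commutes with $D_{i+1},\dots,D_k$ and fixes $J_\lambda$.
It then fixes $f_i$, and $T_{ij}f_i=0$.
\end{itemize}
Passing from $f_i$ to $f_{i-1}$ therefore multiplies the coefficient of $z^\eta$
by $\eta_i+i\beta$. As this coefficient is $1$ in $J_\lambda$, we obtain
\[
a_\lambda=\prod_{i=1}^k(\lambda_{k+1-i}+i\beta),
\]
which is the constant in \eqref{step}. This completes the proof of
Proposition~\ref{raise} and of Theorem~\ref{main}. \qed

\section{Conclusion}
Formula \eqref{drule} accounts for the form of the creation operators: the shift
in each factor is $\beta$ times the number of auxiliary variables not yet
matched. The symmetry of $B_k^+J_\lambda$, which was checked separately in
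\cite{LV1}, comes out of the same computation.

The application in \cite{LV2} now has a short self-contained proof as well. Since
$\beta^{-k}B_k^+$ preserves $\mathbb Z[\beta^{-1}][z]$, the polynomial
$\beta^{-|\lambda|}c_\lambda J_\lambda$ has coefficients in
$\mathbb Z[\beta^{-1}]$. Our argument concerns the Jack case only. It would be
interesting to find an equally direct form of Lemma~\ref{rule} for the Macdonald
operators of \cite{KN1}.

\end{document}
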